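\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumpt}[thm]{Assumptions}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Rad}{Rad}
\newcommand\CC{{\mathbb{C}}}
\newcommand\PP{{\mathbb{P}}}
\newcommand\ZZ{{\mathbb{Z}}}
\newcommand\cO{{\mathcal O}}
\newcommand\cN{{\mathcal N}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fr{{\mathfrak r}}
\newcommand\fs{{\mathfrak s}}

\begin{document}
\title[Equalized $\CC^*$ actions of arbitrary bandwidth]{Varieties with an
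equalized $\CC^*$ action\\ of arbitrary bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $\CC^*$ acts on a complex projective manifold $X$ with isolated
source and sink, and with all tangent weights equal to $0$ or $\pm1$. Such
actions have been classified when a general orbit has degree at most three.
Without any bound on the degree, we show that the two open
Bia{\l}ynicki-Birula cells are copies of a unital Jordan algebra, glued by
inversion, and that $X$ is homogeneous exactly when every effective divisor on
it is nef. In particular, the manifolds of Picard number one with such an action
are the irreducible Hermitian symmetric spaces of tube type. The condition on
the weights at the inner fixed points cannot be dropped, and in Picard number
three every projective manifold occurs as a fixed point component. We also
characterize all irreducible Hermitian symmetric spaces by allowing a sink of
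positive dimension.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Two charts on a manifold with a $\CC^*$ action}
A globe can be drawn on two flat sheets by projecting it from its poles, and
one passes from one sheet to the other by the rule $z\mapsto z^{-1}$. A
projective manifold $X$ with a $\CC^*$ action also has two poles, the source
and the sink. If these are isolated points, in which case the action is said to
have \emph{two pointed ends}, then the orbits leaving the source and the orbits
entering the sink fill two open sets $U_0$ and $U_\infty$ isomorphic to
$\CC^n$. The rule for passing between them is a birational transformation of
$\CC^n$.

We will see that this rule is still $z\mapsto z^{-1}$, computed in a suitable
Jordan algebra, whenever the action is \emph{equalized}, that is, whenever all
weights on the normal bundles of the fixed point components are $\pm1$. The
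reason is that for an equalized action a constant vector field on one chart
cannot have a pole along the boundary of that chart. Thus a single $\CC^*$
action forces $X$ to have a large group of automorphisms.

\subsection{Motivation and contents}
The \emph{bandwidth} of an equalized action, with respect to an ample line
bundle $L$, is the degree of $L$ on the closure of a general orbit. Bandwidth
at most two was treated by Buczy\'nski, Wi\'sniewski and Weber \cite{BWW}.
Romano and Wi\'sniewski \cite[Theorem 3.6]{RW} used adjunction theory to show
that an equalized action of bandwidth three with two pointed ends lives on one
of two scrolls over $\PP^1$, on $\PP^1\times\cQ^{n-1}$, or on a Fano manifold
of Picard number one. Occhetta, Romano, Sol\'a Conde and Wi\'sniewski
\cite{ORSW1} proved that the last case consists of four homogeneous varieties.
These results were aimed at the LeBrun--Salamon conjecture, of which complete
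proofs have now appeared in the preprints \cite{OAI,HLW}; see also \cite{Fu}.
Our subject is the classification of the actions themselves.

For larger bandwidth, the actions on homogeneous varieties and their relation
to inversion maps are described in \cite{ORSW2}. The known converse statements
need additional hypotheses. Liu \cite{Liu} characterized the Hermitian
symmetric spaces of tube type among manifolds of Picard number one by
requiring, for a \emph{general pair} of points, an action which has these
points as its ends and is equalized at them. Occhetta and Sol\'a Conde
\cite{OS} proved that a manifold of Picard number one with an equalized action
and an isolated end is Hermitian symmetric, provided that it has an unsplit
covering family of rational curves all of which are free. \'Alvarez, Clarke and
Gonz\'alez \cite{ACG} characterized $(\PP^1)^n$, among equalized actions with
finitely many fixed points, by the nefness of certain line bundles.

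The following result uses one action only, and assumes nothing about the
bandwidth or about rational curves. Theorem \ref{main} is a more precise
version.

\par\medskip\noindent{\bf Theorem.} {\it Let $X$ be a projective manifold with
an equalized $\CC^*$ action with two pointed ends. Then $U_0$ and $U_\infty$
are two copies of a unital Jordan algebra $J$, glued by inversion. The
manifold $X$ is homogeneous if and only if $J$ is semisimple, if and only if
every effective divisor on $X$ is nef. In particular, if $\rho_X=1$ then $X$ is
one of
$$\PP^1,\quad \cQ^n\ (n\geq3),\quad LG(r,2r),\quad Gr(r,2r),\quad
OG(2r,4r)\ \ (r\geq 3),\quad E_7/P_7 .$$}
\par\medskip

We also examine each of the hypotheses leading to this list.
\begin{enumerate}[leftmargin=*]
\item For $\rho_X=1$ it suffices that the action be equalized at the two ends
and at one particular inner component. Equalization at the ends alone is not
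enough, already in bandwidth four (Example \ref{ex-g2}).
\item There is no comparable list for arbitrary Picard number. Every projective
manifold is a fixed point component of an action as in the theorem, with
$\rho_X=3$ and bandwidth seven (Example \ref{ex-wild}).
\item The sink need not be a point. If $\rho_X=1$ and the source of an
equalized action is a point, then $X$ is Hermitian symmetric if and only if the
normal bundle of the sink is globally generated (Theorem \ref{one-end}).
\end{enumerate}

The main new step is the extension of vector fields in Proposition
\ref{extension}. It is a count of weights along the Bia{\l}ynicki-Birula
strata, in the spirit of Teleman's quantization theorem \cite{Tel}. It shows
that our manifolds are Euler-symmetric in the sense of Fu and Hwang \cite{FH},
and it produces the pair of opposite vector groups with which Liu works. After
this step, the list above could also be deduced from \cite{Liu}, which rests on
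a classification of projective varieties with nonzero prolongation. We give a
different argument, which works for every Picard number. That a Jordan algebra
can be recovered from its inversion is a classical idea, see \cite{Spr,McC};
the geometry of the cubic case is studied by Pirio and Russo \cite{PR}. In
Sections \ref{sec-two} and \ref{sec-one} we pass to fixed loci of subtori
which have small bandwidth, a method taken from \cite{BWW,RW}.

\subsection{Notation}
\begin{itemize}[leftmargin=*]
\item $X$ is a connected complex projective manifold of dimension $n$ and
Picard number $\rho_X$, with a nontrivial $\CC^*$ action, and $L$ is an ample
line bundle on it.
\item For a fixed point component $Y$, the parts of its normal bundle with
positive and negative weights are $\cN^\pm(Y)$, and their ranks are
$\rk^\pm(Y)$. The action is \emph{equalized at $Y$} if all these weights are
$\pm1$.
\item $X^+(Y)$ and $X^-(Y)$ consist of the points $x$ such that $t\cdot x$
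tends to a point of $Y$ for $t\to0$ and for $t\to\infty$, respectively. The
source $Y_0$ and the sink $Y_\infty$ are the components for which
$U_0=X^+(Y_0)$ and $U_\infty=X^-(Y_\infty)$ are open. If they are points we
write $y_0$, $y_\infty$. The action has \emph{one pointed end} if $Y_0$ is a
point.
\item $G=\Aut^0(X)$ and $\fg=\HH^0(X,TX)=\bigoplus\fg_k$, where a vector field
$\xi$ has \emph{weight} $k$ if $t_*\xi=t^k\xi$ for all $t\in\CC^*$.
\item $\cQ^n$ is the smooth quadric. $Gr$, $LG$ and $OG$ are the ordinary,
Lagrangian and (connected) orthogonal Grassmannians. Hermitian symmetric spaces
are always of compact type.
\end{itemize}

\section{Preliminaries}

\subsection{Cells and bandwidth}
We use the following form of the theorem of Bia{\l}ynicki-Birula, see
\cite{BB,Car}.

\begin{thm}\label{BB}
The sets $X^\pm(Y)$ are smooth, irreducible and locally closed, of codimension
$\rk^\mp(Y)$, and for each sign they form a partition of $X$. If the action is
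equalized at $Y$, then $X^\pm(Y)$ is equivariantly isomorphic to the total
space of $\cN^\pm(Y)$. Moreover,
$$b_2(X)=b_2(Y_0)+\#\{Y:\rk^-(Y)=1\}=b_2(Y_\infty)+\#\{Y:\rk^+(Y)=1\}.$$
\end{thm}

If the source is a point, then $U_0\cong\CC^n$. Hence $X$ is rational, $G$ is a
linear algebraic group, $b_2(X)=\rho_X$, and $X\setminus U_0$ is a divisor
whose components form a basis of $\Pic X\cong\ZZ^{\rho_X}$. The same applies to
the sink.

The closure of a cell need not be a union of cells. The next observation will
be enough for us.

\begin{lemma}\label{order}
Every nonempty set $\mathcal S$ of fixed point components has an element $Y$
such that $X^+(Y)\cap\overline{X^+(Y')}=\emptyset$ for all
$Y'\in\mathcal S\setminus\{Y\}$.
\end{lemma}
\begin{proof}
Embed $X$ equivariantly in the space $\PP(E)$ of lines in a representation
$E=\bigoplus E_a$. Each component $Y$ lies in some $\PP(E_{a(Y)})$. Choose
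$Y\in\mathcal S$ with $a(Y)$ minimal, let $Y'\in\mathcal S$, and put
$a'=a(Y')$. The closure $Z$ of $X^+(Y')$ lies in $\PP(E_{\geq a'})$. The
projection to $\PP(E_{a'})$ maps $X^+(Y')$ to $Y'$, so it maps
$Z\setminus\PP(E_{>a'})$ to $Y'$. If $Z$ meets $X^+(Y)$ then, being closed and
invariant, it contains a point $y\in Y$. Then $a(Y)\geq a'$, hence $a(Y)=a'$.
So $y$ is its own projection and $Y=Y'$.
\end{proof}

In general the bandwidth $|\mu|$ of $(X,L)$ is the difference between the
weights of a linearization of $L$ at the source and at the sink. It equals
$L\cdot C$ for the closure $C$ of any orbit with trivial stabilizer which joins
them \cite[Lemma 2.2]{RW}. The only classification result for $\CC^*$ actions
that we need is the following.

\begin{lemma}\label{small}
Suppose that the action has two pointed ends and is equalized at both of them.
If $|\mu|=1$ then $X=\PP^1$. If $|\mu|=2$ and $n\geq2$ then $X=\cQ^n$, and
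$U_0\setminus U_\infty$ is the zero set of a nondegenerate quadratic form on
$U_0=\CC^n$.
\end{lemma}
\begin{proof}
By \cite[Proposition 3.12]{BWW} or \cite[Theorem 3.1]{RW}, the pair $(X,L)$ is
$(\PP^n,\cO(1))$ or, in the second case, possibly $(\cQ^n,\cO(1))$. If
$|\mu|=1$ there are only two fixed points, so $n=1$. If $|\mu|=2$ the
homogeneous coordinates have weights $(0,1,\dots,1,2)$. On $\PP^n$ this gives a
tangent weight $2$ at the source, which is excluded. So $X$ is a smooth
quadric, with equation $x_0x_{n+1}=q(x_1,\dots,x_n)$.
\end{proof}

\subsection{Jordan algebras}
Let $J$ be a finite dimensional commutative complex algebra, not necessarily
associative, with unit $e$, and let $\lambda(x)$ denote multiplication by $x$.
It is a \emph{Jordan algebra} if $\lambda(x)$ and $\lambda(x^2)$ commute for
all $x$. Put $Q(x)=2\lambda(x)^2-\lambda(x^2)$. We need three groups of
classical facts; see \cite{Jac,Spr} for the first two and \cite{Loos} for the
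third.

\begin{enumerate}[leftmargin=*,label=(J\arabic*)]
\item\label{J1} The subalgebra generated by one element is associative. An
element $x$ is invertible if $xy=e$ and $x^2y=x$ for some $y=x^{-1}$. This
happens if and only if $Q(x)$ is invertible, and then $x^{-1}=Q(x)^{-1}x$.
Inversion is a birational involution with differential $-Q(x)^{-1}$, and its
domain of definition is the set $J^\times$ of invertible elements.

\item\label{J2} The quotient of $J$ by its largest nil ideal $\Rad J$ is
semisimple, that is, a product of simple algebras. We denote its rank by
$r=r(J)$. Its generic norm pulls back to a reduced homogeneous polynomial of
degree $r$ on $J$, whose zero set is $J\setminus J^\times$. There are
orthogonal idempotents $c_1,\dots,c_r\in J$ with sum $e$ which are primitive
modulo $\Rad J$. They give the Peirce decomposition
$J=\bigoplus_{i\leq j}J_{ij}$, in which $Q(\sum s_kc_k)$ acts on $J_{ij}$ by
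the scalar $s_is_j$. Every ideal is the sum of its intersections with the
$J_{ij}$. For $I\subset\{1,\dots,r\}$, the space
$J_I=\bigoplus_{i,j\in I}J_{ij}$ is a subalgebra with unit
$c_I=\sum_{i\in I}c_i$.

\item\label{J3} A semisimple $J$ is an open cell in a Hermitian symmetric space
of tube type $M_J$, and all such spaces arise in this way. The vector fields
\begin{equation}\label{fields}
v\mapsto a,\qquad v\mapsto Q(v)b\qquad(a,b\in J)
\end{equation}
extend to $M_J$ and generate the Lie algebra of its automorphism group. Simple
factors of $J$ correspond to irreducible factors of $M_J$, and the closure of
$\CC c_i$ is a line in the factor to which $c_i$ belongs. For simple $J$, the
space $M_J$ is $\PP^1$ if $r=1$ and a quadric of dimension at least three if
$r=2$. If $r\geq3$ it is $LG(r,2r)$, $Gr(r,2r)$, $OG(2r,4r)$ or, for $r=3$,
also $E_7/P_7$.
\end{enumerate}
We write $\cO(1)$ for the line bundle on $M_J$ which is the ample generator on
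each irreducible factor.

\section{Vector fields on varieties with a $\CC^*$ action}

\subsection{Extension from the open cell}

\begin{prop}\label{extension}
Suppose that the action is equalized at every component $Y$ with $\rk^-(Y)=1$.
Then every regular vector field of positive weight on $U_0$ extends to $X$.
\end{prop}
\begin{proof}
Suppose that such a field $\xi$, of weight $k\geq1$, has poles. By Theorem
\ref{BB}, each component of its polar divisor is the closure of a cell
$X^+(Y)$ with $\rk^-(Y)=1$. By Lemma \ref{order} we can choose a component
$D=\overline{X^+(Y)}$ such that no other component meets $X^+(Y)$. Let
$m\geq1$ be the order of the pole along $D$. Then $\xi$ is a regular section of
$TX(mD)$ in a neighbourhood of $X^+(Y)$, and its restriction to $X^+(Y)$ is not
zero. This restriction vanishes to some finite order $j\geq0$ along $Y$. Its
leading term is a nonzero section, of weight $k$, of the bundle
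$$\operatorname{Sym}^j\cN^+(Y)^*\otimes TX_{|Y}\otimes\cO(mD)_{|Y}.$$
The divisor $D$ coincides with $X^+(Y)$ near $Y$, so $\cO(D)_{|Y}=\cN^-(Y)$ has
weight $-1$. The weights of $TX_{|Y}$ are at most $1$. Hence all weights of the
displayed bundle are at most $-j+1-m\leq0$. Since $\CC^*$ acts trivially on
$Y$, this contradicts $k\geq1$.
\end{proof}

\begin{cor}\label{grading}
If the action is equalized, then $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$, and
restriction gives isomorphisms
$$\fg_1\cong\HH^0(Y_0,\cN_{Y_0/X}),\qquad
\fg_{-1}\cong\HH^0(Y_\infty,\cN_{Y_\infty/X}).$$
The fields in $\fg_1$ and $\fg_{-1}$ act by translations along the fibers of
the vector bundles $U_0$ and $U_\infty$, respectively. In particular, if the
source is a point, then $X$ is an equivariant compactification of the vector
group $U_0$.
\end{cor}
\begin{proof}
Write $\pi\colon U_0=\cN_{Y_0/X}\to Y_0$. The tangent bundle of $U_0$ is an
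extension of $\pi^*TY_0$ by $\pi^*\cN_{Y_0/X}$. Sections of the former have
weights at most $0$. Sections of the latter have weights at most $1$, and those
of weight $1$ are the ones which are constant along the fibers. Now apply
Proposition \ref{extension}, and repeat the argument for the inverse action.
\end{proof}

\subsection{The gluing map}

\begin{prop}\label{gluing}
Suppose that the action has two pointed ends, that it is equalized at both of
them, and that the constant vector fields on $U_0$ extend to $X$. Then the
vector spaces $U_0$ and $U_\infty$ can be identified with a unital Jordan
algebra $J$ in such a way that $U_0\cap U_\infty$ is $J^\times$ in both charts
and the transition map is $v\mapsto v^{-1}$.
\end{prop}
\begin{proof}
Write $V=U_0$ and $W=U_\infty$, so that $t\in\CC^*$ acts on $V$ by $t$ and on
$W$ by $t^{-1}$. Let $W^\circ\subset W$ be the intersection of the charts and
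$\iota\colon W^\circ\to V$ the transition map. It is homogeneous of degree
$-1$. The constant field $a\in V$ extends to a field of weight $1$, which on
$W$ is a homogeneous quadratic polynomial. Write it as $w\mapsto-Q(w)a$, where
$Q\colon W\to\Hom(V,W)$ is quadratic. For $w\in W^\circ$ the map $Q(w)$ is
invertible, and
\begin{equation}\label{two-eq}
Q(w)\circ d\iota_w=-1,\qquad Q(w)\,\iota(w)=w.
\end{equation}
The second identity follows from the first by Euler's formula.

Choose $e\in W^\circ$ and identify $V$ with $W$ by means of $Q(e)$. Then
$$Q(e-x)=1-2\lambda(x)+Q(x),$$
where $\lambda(x)$ is linear in $x$ and $\lambda(e)=1$. Define a product by
$xy=\lambda(x)y$. Let $\iota(e-x)=\sum_{k\geq0}p_k(x)$ be the Taylor expansion,
with $p_k$ homogeneous of degree $k$, and let $D_k$ be the differential of
$p_k$ at $x$. Abbreviate $\lambda=\lambda(x)$, $\lambda_2=\lambda(x^2)$ and
$Q=Q(x)$. Comparing degrees in \eqref{two-eq} gives $p_0=e$, $p_1=x$ and, for
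$k\geq2$,
\begin{equation}\label{recursion}
D_k=2\lambda D_{k-1}-QD_{k-2},\qquad p_k=2\lambda p_{k-1}-Qp_{k-2}.
\end{equation}

For $k=2$ we get $D_2=2\lambda$. As $D_2y$ is symmetric in $x$ and $y$, the
product is commutative, and $p_2=x^2$.

For $k=3$ we get $D_3=4\lambda^2-Q$ and $p_3=2x^3-Qx$, where $x^3=xx^2$.
Euler's formula gives $3p_3=D_3x=4x^3-Qx$. Therefore $p_3=x^3$. Differentiating,
we find $D_3=2\lambda^2+\lambda_2$, and so $Q=2\lambda^2-\lambda_2$.

For $k=4$ the second identity in \eqref{recursion} gives
$p_4=2\lambda^2x^2-Qx^2=x^2x^2$, whence $D_4=4\lambda_2\lambda$. The first one
gives
$$D_4=2\lambda(2\lambda^2+\lambda_2)-2(2\lambda^2-\lambda_2)\lambda
=2\lambda\lambda_2+2\lambda_2\lambda .$$
Hence $\lambda\lambda_2=\lambda_2\lambda$, and we have obtained a Jordan
algebra $J$ with unit $e$.

By \eqref{two-eq} and \ref{J1}, we have $W^\circ\subset J^\times$ and
$\iota(w)=w^{-1}$. The two morphisms $J^\times\to X$ which send $w$ to
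$w\in U_\infty$ and to $w^{-1}\in U_0$ agree on $W^\circ$, hence everywhere.
Thus $W^\circ=J^\times$.
\end{proof}

\section{Varieties with arbitrary bandwidth}

\subsection{Two pointed ends}

\begin{assumpt}\label{ass}
The action on $X$ has two pointed ends, and one of the following holds:
\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item the action is equalized;
\item $\rho_X=1$ and the action is equalized at $y_0$, at $y_\infty$ and at the
unique component $Y$ with $\rk^-(Y)=1$.
\end{enumerate}
\end{assumpt}

The uniqueness in (ii) comes from Theorem \ref{BB}. The next theorem is proved
in Section \ref{sec-two}.

\begin{thm}\label{main}
Under Assumptions \ref{ass} the following hold.
\begin{enumerate}[leftmargin=*]
\item The cells $U_0$ and $U_\infty$ are copies of a unital Jordan algebra $J$,
glued along $J^\times$ by inversion. The torus acts on $U_0=J$ by homotheties,
and the vector fields \eqref{fields} on $U_0$ extend to $X$.
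\item For every ample $L$ we have $|\mu|\geq r(J)$. Equality holds if and only
if $J$ is semisimple and $(X,L)=(M_J,\cO(1))$.
\item The following conditions are equivalent:
\begin{enumerate}
\item $J$ is semisimple;
\item $X$ is a Hermitian symmetric space of tube type;
\item $\Aut^0(X)$ is reductive;
\item $X$ is homogeneous;
\item every effective divisor on $X$ is nef.
\end{enumerate}
If they hold, then $X=M_J$.
\end{enumerate}
\end{thm}

\begin{cor}\label{list}
Let $\Pic X=\ZZ L$. Suppose that the action has two pointed ends, is equalized
at both of them, and has bandwidth $r$. Then $X$ is homogeneous if and only if
the action is equalized at the component $Y$ with $\rk^-(Y)=1$. In that case
the action is equalized, and $X$ is
\begin{enumerate}[leftmargin=*]
\item $\PP^1$, with $r=1$; or
\item $\cQ^n$, with $n\geq3$ and $r=2$; or
\item $LG(r,2r)$, $Gr(r,2r)$ or $OG(2r,4r)$, with $r\geq3$; or
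\item $E_7/P_7$, with $r=3$.
\end{enumerate}
All these cases occur.
\end{cor}
\begin{proof}
Equalization at the ends implies that $\fg_k=0$ for $|k|\geq2$, as in Corollary
\ref{grading}. If $X$ is homogeneous, its tangent spaces are quotients of
$\fg$, so the action is equalized. Conversely, if it is equalized at $Y$, then
Theorem \ref{main} applies and condition (e) holds. Thus $X=M_J$ with $J$
simple of rank $r$, and the list is that of \ref{J3}. The homotheties of a
simple algebra $J$ define such an action on $M_J$, the two ends being exchanged
by $v\mapsto-v^{-1}$.
\end{proof}

\subsection{Examples}
In bandwidth at most three, an action with two pointed ends which is equalized
at the ends is equalized everywhere, because the weights of $L$ at the inner
components differ by at most one. In bandwidth four this fails, and so does
homogeneity.

\begin{ex}\label{ex-g2}
Let $Z\subset\PP^{13}$ be the adjoint variety of the group $G_2$, a Fano
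fivefold of index three. Let $\theta$ be a long root, and let $X$ be the
section of $Z$ by the hyperplane orthogonal to the coroot $\theta^\vee$ with
respect to the Killing form. The maximal torus preserves $X$. Its fixed points
in $Z$ are the six long root lines $[e_\alpha]$, and the affine tangent space
of $Z$ at $[e_\alpha]$ contains $\alpha^\vee$. The long roots form a system of
type $A_2$, so none of them is orthogonal to $\theta$. Hence $X$ is smooth at
the fixed points of the torus, and therefore everywhere. By the Lefschetz
theorem and adjunction, $X$ is a Fano fourfold of Picard number one and index
two. It is one of the Fano--Mukai fourfolds of genus ten studied in \cite{PZ}.

Let $\CC^*$ act through $\theta^\vee$. The tangent weights of $Z$ at
$[e_{\mp\theta}]$ are $\pm(1,1,1,1,2)$. The weight $\pm2$ belongs to the
direction of $\theta^\vee$, which is removed by the hyperplane. Thus the action
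on $X$ has two pointed ends, is equalized at both, and has bandwidth four. But
$X$ is neither $\PP^4$ nor $\cQ^4$, so it is not homogeneous.
\end{ex}

\begin{ex}\label{ex-wild}
Let $F$ be a projective manifold with an equalized action with one pointed end.
Let $X\to\PP^1$ be the bundle with fiber $F$ associated to the principal
$\CC^*$-bundle of nonzero tangent vectors of $\PP^1$. The standard action on
$\PP^1$ lifts to $X$. It induces the given action on the fiber over $0$ and its
inverse on the fiber over $\infty$. So it is equalized and has two pointed
ends. The transition map is $(t,z)\mapsto(t^{-1},-t^{-2}z)$, which is the
inversion in the algebra $\CC\oplus N$ with $N^2=0$.

Now take any projective manifold $Z$, embedded as a proper subvariety of some
$\PP^{m-1}$ so that its ideal is generated by quadrics. Regard $\PP^{m-1}$ as
the hyperplane at infinity of $\CC^m\subset\PP^m$, and let $F$ be the blow-up
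of $\PP^m$ along $Z$. The homotheties act on the normal bundle of $Z$ with
weights $0$ and $-1$. Therefore they induce an equalized action on $F$, with a
fixed point component isomorphic to $Z$.

The resulting $X$ has $\rho_X=3$. It is the blow-up, along $\PP^1\times Z$, of
the projective completion of the bundle $(T\PP^1)^{\oplus m}$. Let $f$, $H$ and
$E$ be the classes of a fiber, of the pullback of the divisor at infinity, and
of the exceptional divisor. Put $A=H+2f$. The classes $f$, $A$ and $2A-E$ are
base point free and form a basis of $\Pic X$, so their sum $L$ is ample. Their
degrees on the zero section, which joins the two ends, are $1$, $2$ and $4$.
Hence $(X,L)$ has bandwidth seven, and $Z$ is one of its fixed point
components.
\end{ex}

\section{Classification of varieties with two pointed ends}\label{sec-two}

In this section we keep Assumptions \ref{ass} and prove Theorem \ref{main}.

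\subsection{The algebra and its semisimple subalgebras}

\begin{lemma}\label{part1}
Part (1) of Theorem \ref{main} holds.
\end{lemma}
\begin{proof}
The constant fields on $U_0$ extend to $X$ by Proposition \ref{extension}, so
Proposition \ref{gluing} provides $J$. By \ref{J1}, the field $Q(v)b$ on $U_0$
agrees with the constant field $-b$ on $U_\infty$. In case (i) it extends to
$X$ by Corollary \ref{grading}. In case (ii) the complements of $U_0$ and
$U_\infty$ are distinct irreducible divisors. Then the complement of
$U_0\cup U_\infty$ has codimension at least two, and the field extends as well.
\end{proof}

From now on we identify $J$ with $U_0\subset X$.

\begin{lemma}\label{subalgebra}
Let $J'\subset J$ be a semisimple subalgebra, whose unit may differ from $e$.
Then the inclusion extends to a morphism $M_{J'}\to X$. If $J'=J$, this
morphism is an isomorphism.
\end{lemma}
\begin{proof}
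For $a,b\in J'$ the fields \eqref{fields} are tangent to $J'$, and they extend
both to $M_{J'}$ and to $X$. The rational map $M_{J'}\dashrightarrow X$
commutes with their flows, so its indeterminacy locus is invariant under these
flows. By \ref{J3} they generate a group which is transitive on $M_{J'}$, hence
this locus is empty. If $J'=J$, the morphism is birational, and its exceptional
locus is empty for the same reason.
\end{proof}

\subsection{Idempotents and bandwidth}
Choose $c_1,\dots,c_r$ as in \ref{J2}, and let $a_i\geq1$ be the degree of $L$
on the closure of $\CC c_i$. For a nonempty $I\subset\{1,\dots,r\}$, let $X_I$
be the closure of $J_I$ in $X$.

\begin{lemma}\label{peirce}
The variety $X_I$ is smooth. The action on it has two pointed ends, is
equalized at both, and has bandwidth $\sum_{i\in I}a_i$. Its two open cells
meet in $J_I^\times$.
\end{lemma}
\begin{proof}
The bracket of the fields $e$ and $Q(v)c_i$ is the linear field
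$2\lambda(c_i)v$, which therefore belongs to $\fg_0$. The connected centralizer
of $\CC^*$ in $G$ acts linearly and faithfully on $J$. So it is a closed
subgroup of $GL(J)$ whose Lie algebra contains all the $\lambda(c_i)$, and thus
it contains the torus $\{Q(\sum s_kc_k): s_k\in\CC^*\}$. By \ref{J2}, the space
$J_I$ is the fixed locus in $J$ of the subtorus given by $s_i=1$ for $i\in I$.
Hence $X_I$ is a component of the fixed locus of this subtorus in $X$, and it
is smooth.

Put $c=c_I$. The fields $c$, $\lambda(c)v$ and $Q(v)c$ are tangent to $X_I$. On
$J_I$ they are equal to $c$, $v$ and $v^2$, so they integrate to an action of
$SL_2$ on $X_I$. On $J_I$ this action is given by M\"obius transformations,
computed in the associative algebra generated by $c$ and $v$. In particular
$v\mapsto-v^{-1}$, with the inverse taken in $J_I$, extends to an automorphism
$w$ of $X_I$ which conjugates the $\CC^*$ action to its inverse. Therefore the
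sink of $X_I$ is the point $w(y_0)$, all weights there are $-1$, and the open
cells are $J_I$ and $w(J_I)$. By \ref{J1} they meet in $J_I^\times$.

The closure of $\CC c$ joins the two ends. Apply Lemma \ref{subalgebra} to
$\bigoplus_{i\in I}\CC c_i$. It gives a morphism $(\PP^1)^I\to X$ which maps
the diagonal birationally onto this curve, and the coordinate lines through the
origin birationally onto the closures of the $\CC c_i$. So the curve has degree
$\sum_{i\in I}a_i$.
\end{proof}

\begin{lemma}\label{semisimple}
If $a_1=\dots=a_r=1$, then $J$ is semisimple.
\end{lemma}
\begin{proof}
If $r=1$ then $X=\PP^1$ by Lemmas \ref{peirce} and \ref{small}, and $J=\CC$.
Let $r\geq2$ and let $I$ have two elements. By the same lemmas,
$J_I\setminus J_I^\times$ is the zero set of a nondegenerate quadratic form in
at least two variables. Such a set is not invariant under translation by any
nonzero subspace. On the other hand $J_I\cap\Rad J$ is a nil ideal of $J_I$, so
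by \ref{J2} translation by it preserves $J_I\setminus J_I^\times$. Hence
$J_I\cap\Rad J=0$. Every Peirce space lies in one of these $J_I$, and therefore
$\Rad J=0$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Lemma \ref{part1}. Lemma \ref{peirce} for $I=\{1,\dots,r\}$ gives
$|\mu|=\sum a_i\geq r$. If equality holds, then $J$ is semisimple by Lemma
\ref{semisimple}, and $X=M_J$ by Lemma \ref{subalgebra}. By \ref{J3}, on $M_J$
all the $a_i$ are equal to one if and only if $L=\cO(1)$. This proves (2).

In (3), condition (a) implies $X=M_J$ by Lemma \ref{subalgebra}, hence (b), and
(b) implies (c). Since the constant fields on $U_0$ extend, the orbit
$G\cdot y_0$ is open. The stabilizer of $y_0$ has Lie algebra
$\bigoplus_{k\leq0}\fg_k$. If $G$ is reductive this subalgebra is parabolic, so
the orbit is also closed; thus (c) implies (d). On a homogeneous variety an
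effective divisor can be moved off any given point, so (d) implies (e).

Finally assume (e), and let $D$ be the reduced divisor $X\setminus U_\infty$.
Its components are nef and form a basis of $\Pic X$. So $D$ lies in the
interior of the nef cone, and it is ample. The closure $C$ of $\CC e$ joins the
two ends and meets $D$ only at $y_0$. In the chart $U_0$ the divisor $D$ is
$J\setminus J^\times$. By \ref{J2} its reduced equation is homogeneous of
degree $r$ and does not vanish at $e$. Hence the bandwidth of $(X,\cO(D))$ is
$D\cdot C=r$, and (a) follows from (2).
\end{proof}

\section{Varieties with one pointed end}\label{sec-one}

\subsection{A criterion for homogeneity}
Every irreducible Hermitian symmetric space has an equalized action with one
pointed end, given by the homotheties of an open cell. Such actions exist on
other manifolds of Picard number one as well. For instance, let $\CC^*$ act on
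$\CC^2\oplus\CC^3$ with weights $0$ and $1$. A skew form of rank four which
pairs the two summands defines a smooth invariant hyperplane section of
$Gr(2,5)$ through the source, and this fivefold is not homogeneous. The
difference is detected by the sink.

\begin{thm}\label{one-end}
Let $X$ be a projective manifold with $\rho_X=1$ and an equalized $\CC^*$
action with one pointed end. Then $X$ is an irreducible Hermitian symmetric
space if and only if the normal bundle of the sink is globally generated.
\end{thm}

The condition is necessary because the tangent bundle of a homogeneous variety
is globally generated. For the rest of the section we assume that $X$ is as in
the theorem and that $\cN=\cN_{Y_\infty/X}$ is globally generated. By Corollary
\ref{grading}, evaluation at $y_0$ identifies $\fg_1$ with $T_{y_0}X$. So the
orbit $\Omega=G\cdot y_0$ is open, and the stabilizer of $y_0$ has Lie algebra
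$\fg_0\oplus\fg_{-1}$.

\subsection{Two lemmata}

\begin{lemma}\label{ideal}
Every nonzero $G$-submodule $\fm\subset\fg$ has nonzero parts of weight $1$ and
of weight $-1$.
\end{lemma}
\begin{proof}
If $\fm_1=0$, then the fields in $\fm$ vanish at $y_0$, hence on $\Omega$,
which is absurd.

Suppose that $\fm_{-1}=0$. Take a nonzero $\xi\in\fm$ of the smallest possible
weight $k\in\{0,1\}$. Then $\xi$ commutes with $\fg_{-1}$. Since $\cN$ is
globally generated, the flows of $\fg_{-1}$ applied to $Y_\infty$ sweep out
$U_\infty$. So we obtain the contradiction $\xi=0$ once we show that $\xi$
vanishes on $Y_\infty$. If $k=1$, or if $Y_\infty$ is a point, this holds
because $k$ is not a tangent weight at the sink.

Let $k=0$ and $\dim Y_\infty>0$. By Theorem \ref{BB} we have
$b_2(Y_\infty)=1$, and $X\setminus U_\infty$ has codimension at least two. In
particular $U_\infty$ has no nonconstant regular functions, so $\cN$ is not
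trivial. Hence the morphism from $Y_\infty$ to a Grassmannian given by
$$\psi(y)=\ker(\fg_{-1}\to\cN_y)$$
is not constant. As $b_2(Y_\infty)=1$, it is finite. The flow of $\xi$
preserves $Y_\infty$ and fixes every element of $\fg_{-1}$, so it preserves the
fibers of $\psi$. Therefore it is trivial on $Y_\infty$.
\end{proof}

The second lemma is a standard property of minuscule coweights.

\begin{lemma}\label{roots}
Let $h$ be a dominant cocharacter of a maximal torus of a reductive group, with
$|\gamma(h)|\leq1$ for all roots $\gamma$. Suppose that exactly one simple root
$\alpha$ has $\alpha(h)\neq0$. Let $W$ be the Weyl group and $W_0$ the
stabilizer of $h$. Then $\alpha$ is long, and every $h'\in Wh$ has the form
$h-\sum_{\gamma\in\Gamma}\gamma^\vee$, where $\Gamma\subset W_0\alpha$ consists
of pairwise orthogonal roots.
\end{lemma}
\begin{proof}
The root $\alpha$ has coefficient $1$ in the highest root $\theta$ of its
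component. So $\alpha^\vee$ has coefficient $|\alpha|^2/|\theta|^2$ in
$\theta^\vee$. This is an integer, hence $\alpha$ is long.

We use induction on the distance from $h'$ to $h$. Let $h'\neq h$. After
applying an element of $W_0$, we may assume that all simple roots other than
$\alpha$ are nonnegative on $h'$. Since $h'$ is not dominant, $\alpha(h')=-1$.
Then $h''=s_\alpha h'=h'+\alpha^\vee$ is closer to $h$, so
$h-h''=\sum_{\gamma\in\Gamma}\gamma^\vee$ as in the statement. We have
$\alpha(h-h'')=0$. Also $\alpha(\gamma^\vee)\geq0$ for $\gamma\in\Gamma$,
because $(\alpha+\gamma)(h)=2$, so that $\alpha+\gamma$ is neither zero nor a
root. Hence $\alpha$ is orthogonal to $\Gamma$, and $\Gamma\cup\{\alpha\}$ is
the required set.
\end{proof}

\subsection{Vanishing of the unipotent radical}

\begin{proof}[Proof of Theorem \ref{one-end}]
Write $G=R\rtimes S$, where $R$ is the unipotent radical and $S$ is a reductive
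subgroup containing $\CC^*$. Denote their Lie algebras by $\fr$ and $\fs$. Let
$P\subset S$ be the parabolic subgroup with Lie algebra $\fs_0\oplus\fs_{-1}$.
It fixes $y_0$, and its unipotent radical is abelian. If $R=1$ then $X=S/P$,
and we are done. We assume that $R\neq1$ and derive a contradiction.

Let $\fm$ be a minimal nonzero $G$-submodule of $\fr$. The group $R$ acts
trivially on it, so it is an irreducible $S$-module. By Lemma \ref{ideal} it
contains the weights $1$ and $-1$. In particular $\CC^*$ is not central in $S$,
and $P\neq S$.

The stabilizer of $y_0$ maps onto $P$ in $S=G/R$. So there is a morphism
$\Omega\to S/P$, and the orbit $S\cdot y_0\cong S/P$ is a section of it. Thus
the restrictions $\Pic X\to\Pic\Omega\to\Pic(S/P)$ are surjective. It follows
that $P$ is maximal, and that the ample generator $L$ of $\Pic X$ restricts to
the ample generator of $\Pic(S/P)$.

Regard the action as a dominant cocharacter $h$ of a maximal torus of $S$. By
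what we have just shown, Lemma \ref{roots} applies, and $L_{|S/P}$ corresponds
to the fundamental weight $\omega$ of $\alpha$. Let $\beta$ be the highest
weight of $\fm$ and $w_0$ the longest element of $W$. Then $\beta(h)=1$ and
$\beta(w_0h)=-1$. Apply Lemma \ref{roots} to $w_0h$, and discard the roots
orthogonal to $\beta$. As $\beta$ is dominant, what remains is a set
$\Gamma\subset W_0\alpha$ of one or two orthogonal long roots such that
$$\beta(h')=2,\qquad \omega(h')=|\Gamma|,\qquad\text{where }
h'=\sum_{\gamma\in\Gamma}\gamma^\vee .$$
The $SL_2$ subgroups of orthogonal long roots commute. Their diagonal gives a
homomorphism $SL_2\to S$ with coroot $h'$, and it centralizes the cocharacter
$\nu=2h-h'$.

Let $X'$ be the component through $y_0$ of the fixed locus of $\nu$. It is
smooth, and it is invariant under the connected centralizer $G'$ of $\nu$ in
$G$. On $X'$ the cocharacters $2h$ and $h'$ act in the same way, so the Weyl
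element $w$ of our $SL_2$ conjugates the $\CC^*$ action on $X'$ to its inverse.
Hence this action has two pointed ends $y_0$ and $w(y_0)$, and is equalized at
both. The ends are joined by the curve $SL_2\cdot y_0\subset S/P$, so the
bandwidth of $(X',L)$ is $\omega(h')=|\Gamma|$.

The space $T_{y_0}X'$ is the part of $\fg_1$ fixed by $\nu$. It contains the
root vectors of $\Gamma$. Since $\beta(\nu)=0$, it also contains a highest
weight vector $\xi\in\fm$. Thus $\dim X'\geq|\Gamma|+1$. By Lemma \ref{small}
we conclude that $|\Gamma|=2$ and that $X'$ is a smooth quadric of dimension at
least three.

The Lie algebra $\HH^0(X',TX')$ is therefore simple. The subalgebra generated
by its parts of weight $\pm1$ is an ideal, hence it is the whole algebra. The
image of the Lie algebra $\fg'$ of $G'$ contains the part of weight $1$, which
is isomorphic to $T_{y_0}X'$. Conjugating by $w$, we see that it also contains
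the part of weight $-1$. So $\fg'\to\HH^0(X',TX')$ is surjective, and it must
kill the nilpotent ideal $\fr\cap\fg'$. But $\xi$ lies in this ideal and
$\xi(y_0)\neq0$, a contradiction.
\end{proof}

\begin{rem}
Two questions are not settled here. We do not determine which Jordan algebras
with nonzero radical come from equalized actions. Nor do we know whether a
manifold of Picard number one with an equalized action must be homogeneous when
both ends have positive dimension and globally generated normal bundles.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ACG} D.~\'Alvarez, A.~Clarke, and E.~Gonz\'alez.
Nef Hattori classes and products of projective lines. arXiv:2610.12683, 2026.

\bibitem{BB} A.~Bia{\l}ynicki-Birula.
Some theorems on actions of algebraic groups.
{\em Ann. of Math.}, 98:480--497, 1973.

\bibitem{BWW} J.~Buczy\'nski, J.~A. Wi\'sniewski, and A.~Weber.
Algebraic torus actions on contact manifolds.
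{\em J. Differential Geom.}, 121, 2022. arXiv:1802.05002.

\bibitem{Car} J.~B. Carrell.
Torus actions and cohomology. In {\em Encyclopaedia Math. Sci.}, volume 131,
pages 83--158. Springer, 2002.

\bibitem{Fu} B.~Fu.
The classification of Fano contact manifolds revisited. arXiv:2611.01423, 2026.

\bibitem{FH} B.~Fu and J.-M. Hwang.
Euler-symmetric projective varieties.
{\em Algebr. Geom.}, 7, 2020. arXiv:1707.06764.

\bibitem{HLW} Z.~Hu, K.~Liu, and X.~Wan.
Transverse rational curves and the homogeneity of contact Fano manifolds.
arXiv:2610.38736, 2026.

\bibitem{Jac} N.~Jacobson.
{\em Structure and representations of Jordan algebras}.
Amer. Math. Soc., 1968.

\bibitem{Liu} Y.~Liu.
A characterization of irreducible Hermitian symmetric spaces of tube type by
$\CC^*$-actions. arXiv:2302.04472, 2023.

\bibitem{Loos} O.~Loos.
{\em Bounded symmetric domains and Jordan pairs}.
University of California, Irvine, 1977.

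\bibitem{McC} K.~McCrimmon.
Axioms for inversion in Jordan algebras. {\em J. Algebra}, 47, 1977.

\bibitem{ORSW1} G.~Occhetta, E.~A. Romano, L.~E. Sol\'a Conde, and J.~A.
Wi\'sniewski. Small bandwidth $\CC^*$-actions and birational geometry.
{\em J. Algebraic Geom.}, 32, 2023. arXiv:1911.12129.

\bibitem{ORSW2} G.~Occhetta, E.~A. Romano, L.~E. Sol\'a Conde, and J.~A.
Wi\'sniewski. Rational homogeneous spaces as geometric realizations of
birational transformations. {\em Rend. Circ. Mat. Palermo (2)}, 72, 2023.

\bibitem{OS} G.~Occhetta and L.~E. Sol\'a Conde.
Characterizing rational homogeneous spaces via $\CC^*$-actions.
arXiv:2405.05654, 2024.

\bibitem{OAI} OpenAI.
Contact Fano manifolds and the LeBrun--Salamon conjecture.
Preprint, github.com/openai/math, 2026.

\bibitem{PR} L.~Pirio and F.~Russo.
The XJC-correspondence. {\em J. Reine Angew. Math.}, 716, 2016.

\bibitem{PZ} Yu.~Prokhorov and M.~Zaidenberg.
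Fano--Mukai fourfolds of genus 10 as compactifications of $\CC^4$.
{\em Eur. J. Math.}, 4, 2018. arXiv:1706.04926.

\bibitem{RW} E.~A. Romano and J.~A. Wi\'sniewski.
Adjunction for varieties with a $\CC^*$ action.
{\em Transform. Groups}, 27, 2022. arXiv:1904.01896.

\bibitem{Spr} T.~A. Springer.
{\em Jordan algebras and algebraic groups}. Springer, 1973.

\bibitem{Tel} C.~Teleman.
The quantization conjecture revisited. {\em Ann. of Math.}, 152:1--43, 2000.

\end{thebibliography}
\end{document}
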